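\documentclass[12pt,prd]{revtex4}
\usepackage{amssymb,amsmath}

\newcounter{st}
\newenvironment{stat}[1]{\begin{trivlist}\refstepcounter{st}%
\item[\hskip\labelsep\bfseries\thest. #1.]}{\end{trivlist}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\gm}{\mathbf{g}}

\begin{document}
\title{Hadamard quantization on a topology changing spacetime: a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the two-dimensional ``trousers'' spacetime two circles join into one at a singular point, the crotch. Anderson and DeWitt found that a quantum field emits infinite energy from this point, and the divergence was later found in other particular states. Krasnikov, on the other hand, exhibited a state whose stress-energy tensor (SET) is bounded off the light rays leaving the crotch. No state has been known that is regular everywhere, those rays included.

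This paper constructs such states and determines when they exist. Consider the equation $\Box\phi+V\phi=0$, where $V$ is a smooth barrier that grows as $r^{-2p}$ at distance $r$ from the crotch and is constant outside an arbitrarily small neighborhood of it. For every $p>1$ there is an everywhere Hadamard state. In particular, a field of constant mass on a geodesically complete conformal deformation of the trousers has a state with a smooth and bounded SET, and the transition can be described by a unitary $S$-matrix. The exponent is optimal. If $V=O(r^{-2})$, as for the free field on the flat trousers, then every state has infinite energy before or after the transition, whatever the law of propagation through the crotch.
\end{abstract}
\maketitle

\section{Introduction and conclusions}

Take the flat strip
\[
\rmd s^2=\rmd t^2-\rmd x^2,\qquad t\in\mathbb R,\quad -\ell_L\le x\le \ell_R .
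\]
At $t<0$ close each of the segments $[-\ell_L,0]$ and $[0,\ell_R]$ into a circle (the legs). At $t>0$ close the whole segment into a circle of length $\ell=\ell_L+\ell_R$ (the trunk). Remove the points $t=0$, $x=-\ell_L,0,\ell_R$, which together form the crotch. The result is the trousers spacetime $\M$. We denote by $d(x)$ the distance from $x$ to the set $\{-\ell_L,0,\ell_R\}$ and put $r=\sqrt{t^2+d^2}$.

This is the standard testing ground for quantum fields under a change of topology, and it raises two questions:
\begin{enumerate}
\item Does the free field have a state of finite energy both before and after the transition?
\item If it does not, can a change confined to the vicinity of the crotch produce one, and how strong must the change be?
\end{enumerate}

Anderson and DeWitt \cite{AdW} computed the energy density in the in-vacuum and found the square of a delta function on the light rays leaving the crotch. Manogue, Copeland and Dray \cite{MCD} met the same divergence for a family of propagation laws. Buck, Dowker, Jubb and Sorkin \cite{BDJS} found it in the Sorkin--Johnston state, on the past light cone as well as the future one. Each of these results concerns particular states. Krasnikov \cite{Kras} pointed out that one regular state would suffice to make the spacetime acceptable. Using continuous modes he obtained a vacuum in which the SET of the massless field is piecewise constant.

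That calculation gives the SET away from the rays just mentioned. Bounded values there do not imply regularity on the rays, as Cramer and Kay \cite{CK} observed in the similar case of Misner space. The usual criterion of regularity is the Hadamard condition \cite{Wald}. Janssen \cite{Jan} constructed field algebras on a class of spacetimes that includes topology changes, and left open the existence of reasonable states on them. As for the second question, time-dependent barriers and junction conditions have served as models of topology change \cite{Mar,Bra,BL}. These are singular along a timelike line, and for the walls of \cite{BL} that are completed in a finite time the emitted energy turned out to be infinite (see the note added to the arXiv version).

\subsection*{Conclusions}
We add to the wave equation a potential $V$, smooth on $\M$, and show that the outcome is decided by its growth at the crotch.

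For a barrier $V\sim r^{-2p}$ with $p>1$ there is a state that is Hadamard on the whole of $\M$ (Theorem~\ref{th:exist}). The barrier may be confined to an arbitrarily small neighborhood of the crotch, outside which the field may be massless. For a massive field the barrier can be absorbed into the metric. One then has an ordinary Klein--Gordon field on a topology changing spacetime, with a SET that is bounded as in \cite{Kras} and, in addition, well defined and smooth at every point. This spacetime has the causal structure of the flat trousers, so causal discontinuity alone does not force a flash. (Sorkin's conjecture relating the two, see \cite{DS}, is about Morse metrics. They degenerate at the crotch, whereas ours blows up there.)

No smaller power will do. If $V=O(r^{-2})$, then no state has finite energy on both sides of the transition (Theorem~\ref{th:bound}). So the answer to the first question is negative, for every mass and every propagation law. The vacuum of \cite{Kras} also has infinite energy in the trunk, see Example~\ref{ex:kras}.

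The barriers we treat are static in a cone around the surface $t=0$. We do not consider logarithmic corrections to $r^{-2}$, or back reaction.

\section{The quantization}

\subsection{The plan}\label{sub:plan}
The field obeys
\begin{equation}\label{eq:wave}
(\Box+V)\phi=0,\qquad \Box=\partial_t^2-\partial_x^2=4\partial_u\partial_v,\qquad u=t-x,\quad v=t+x,
\end{equation}
where $V$ is real and smooth on $\M$. The spacetime is covered by the two regions
\[
\M_\pm=\{\pm t>-d\},\qquad\text{with}\qquad \M_0=\M_+\cap\M_-=\{|t|<d\}.
\]
Each surface $t=const$ with $\pm t>0$ is a Cauchy surface of $\M_\pm$, and $t=0$ is a Cauchy surface of $\M_0$. For $F\in C_0^\infty(\M_\pm)$ let $\phi_F$ be the advanced minus the retarded solution with source $F$ in $\M_\pm$.

By a \emph{state} we mean a bidistribution $W(F,G)=\langle\hat\phi(F)\hat\phi(G)\rangle$ on $\M$ such that
\begin{enumerate}
\item $W(\bar F,F)\ge0$, and $W$ solves \eqref{eq:wave} in each argument;
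\item if $F$ and $G$ are both supported in $\M_+$, or both in $\M_-$, then
\begin{equation}\label{eq:ccr}
W(F,G)-W(G,F)=i\int(\phi_F\dot\phi_G-\dot\phi_F\phi_G)\,\rmd x .
\end{equation}
\end{enumerate}
Nothing is assumed about the commutator between the past and the future of the crotch, which is where the propagation laws of \cite{BDJS} differ. Each smooth solution $\phi$ in $\M_\pm$ defines the observable
\[
O_\phi=\int(\phi\,\partial_t\hat\phi-\dot\phi\,\hat\phi)\,\rmd x ,
\]
understood as $\hat\phi(F)$ for any $F$ with $\phi_F=\phi$. We write $\|O\|^2=\langle O^*O\rangle$.

A state is \emph{Hadamard} at a point if $W-H$ is smooth when both arguments are near that point. Here
\begin{equation}\label{eq:H}
H=-\frac{U}{4\pi}\bigl[\log(0+i\Delta u)+\log(0+i\Delta v)\bigr],\qquad \Delta u=u-u',\quad\Delta v=v-v',
\end{equation}
and $U$ is the Riemann function: the smooth symmetric bisolution of \eqref{eq:wave} equal to $1$ at $\Delta u\,\Delta v=0$. The kernel $H$ solves \eqref{eq:wave} up to a smooth remainder and obeys \eqref{eq:ccr} exactly.

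To measure the energy we use the left-moving current
\[
J_t(f)=\int f(x)\,(\partial_t+\partial_x)\hat\phi(t,x)\,\rmd x ,
\]
which is $O_\phi$ with the data $\phi=f$, $\dot\phi=f'$ at time $t$. Let $e_k\propto e^{ikx}$ be the normalized harmonics of a circle. By \eqref{eq:ccr},
\begin{equation}\label{eq:comm}
[O_\phi,J_t(f)]=-2i\int f\,\partial_v\phi\,\rmd x,\qquad [J_t(e_k),J_t(e_k)^*]=2k .
\end{equation}
Thus for $k>0$ the operator $J_t(e_k)/\sqrt{2k}$ is the annihilation operator of a left-moving mode. Summing over $k>0$ and over the circles that make up the surface $t=const\neq0$, put
\begin{equation}\label{eq:E}
E(t)=\tfrac12\sum\|J_t(e_k)\|^2\in[0,\infty].
\end{equation}
For $V=0$ this is the left movers' part of the usual normal-ordered Hamiltonian. For any $V$ it is finite in Hadamard states, see Remark~\ref{rem:fin}.

\begin{stat}{Definition}\label{def:bar}
A smooth function $V\ge0$ on $\M$ is a \emph{barrier of exponent} $p>0$ if, for some positive constants $r_1$, $c$, $C_\alpha$,
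\begin{enumerate}
\item $V$ equals a constant $m^2\ge0$ at $r\ge r_1$;
\item $V\ge cr^{-2p}$ and $|\partial^\alpha V|\le C_\alpha r^{-2p-|\alpha|}$ at small $r$, for all multi-indices $\alpha$;
\item $\partial_tV=0$ at $|t|\le c\,d$.
\end{enumerate}
\end{stat}

\begin{stat}{Example}\label{ex:bar}
Let $\vartheta\ge0$ be a smooth function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put $\rho^2=d^2+t^2\vartheta(|t|/d)$. Then
\[
V=m^2+\lambda\,[1-\vartheta(\rho/r_0)]^2\rho^{-2p}
\]
is a barrier for any $\lambda>0$ and $0<r_0<\frac12\min(\ell_L,\ell_R)$.
\end{stat}

\begin{stat}{Theorem}\label{th:exist}
Let $V$ be a barrier of exponent $p>1$.

(a) There is a quasi-free state that is Hadamard at every point of $\M$.

(b) Let $m>0$ and $V>0$, so that \eqref{eq:wave} is the Klein--Gordon equation of mass $m$ for the metric
\[
\gm=\Omega^2(\rmd t^2-\rmd x^2),\qquad \Omega^2=V/m^2 .
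\]
Then $\gm$ is timelike and null geodesically complete. The renormalized SET of the state is smooth, and its components in the frame $\Omega^{-1}\partial_t$, $\Omega^{-1}\partial_x$ are bounded on $\M$. They are also bounded along each timelike geodesic in the comoving frame.

(c) Let $m>0$ and let $V$ depend only on $|t|$ and $d$ near the crotch. Then the state can be chosen so that the fields of the legs and those of the trunk act irreducibly in one Fock space, in representations unitarily equivalent to the usual in and out ones. The transition then has a unitary $S$-matrix.
\end{stat}

\begin{stat}{Theorem}\label{th:bound}
Fix $\gamma\ge0$ and $0<T\le\min(\ell_L,\ell_R)/10$. There are $c,\epsilon_0>0$, depending only on $\gamma,T,\ell_L,\ell_R$, with the following property. If $0<\epsilon\le\epsilon_0$ and $|V|\le\gamma r^{-2}$ at all points with $|t|\le T$ and $r\ge\epsilon/2$, then in every state
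\[
E(-T)+E(T)\ge c/\epsilon .
\]
In particular, if $V=O(r^{-2})$ at the crotch, then $E(-T)+E(T)=\infty$ in every state, and no state is Hadamard on all of $\M$.
\end{stat}

So a barrier admits a state of finite energy on both sides if and only if $p>1$.

The rest of this section proves Theorem~\ref{th:exist}. For $p>1$ the local frequency $\sqrt V\sim r^{-p}$ grows faster than the rate $1/r$ at which $V$ changes, so the evolution becomes adiabatic near the crotch. We define the state on each of $\M_\pm$ as the limit of the instantaneous ground states at $t\to\pm0$. We then check that the two limits agree on $\M_0$, and prove the Hadamard property with constants that are uniform up to the crotch. Theorem~\ref{th:bound} is proved in section~\ref{sec:bound}.

\subsection{Reduction to the surface $t=0$}\label{sub:red}
Put $\kappa=1/p<1$ and $\varrho=(1+V)^{1/2}$. We work at $0<|t|\le T$, with $T$ small and with one sign of $t$ at a time. All constants are independent of $t$, and $\asymp$ denotes inequality in both directions up to such constants.

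Every surface $t=const$ carries the same space $L^2(-\ell_L,\ell_R)$, with norm $\|\cdot\|$ and a scalar product antilinear in the first argument. In this space define
\[
A(t)=-\partial_x^2+V(t,\cdot),\qquad \Lambda=A^{1/2},\qquad \|f\|_s=\|\Lambda^sf\| ,
\]
with the periodicity conditions of the trunk at $t>0$ and those of the legs at $t<0$.

A family of operators $X(t)$ has \emph{order} $\mu$ if $\|Xf\|_s\le C_s\|f\|_{s+\mu}$ for all real $s$. We write
\begin{align*}
X\in\Pc^\mu&\quad\text{if $\partial_t^kX$ has order $\mu+k\kappa$ for all $k\ge0$},\\
X\in\Pc^\mu_0&\quad\text{if $|t|^{-j}\partial_t^kX$ has order $\mu+(k+j)\kappa$ for all $k\ge0$ and all real $j\ge0$}.
\end{align*}
Both classes are closed under taking adjoints. Orders add in products, and a product belongs to a class $\Pc_0$ if one of its factors does. The following lemma is proved in the Appendix.

\begin{stat}{Lemma}\label{lem}
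(i) $A\ge c>0$. For integer $n\ge0$,
\[
\|f\|_n\asymp\sum_{i+j\le n}\|\varrho^i\partial_x^jf\|,\qquad\text{and}\qquad \|f\|_{-1/2}\le C\|\varrho^{-1/2}f\| .
\]

(ii) $A\in\Pc^2$, $\Lambda^{\pm1}\in\Pc^{\pm1}$, and $t\dot A$ has order $2$. Also $\nu(\nu+\Lambda)^{-1}\in\Pc^0$ uniformly in $\nu>0$.

(iii) For each real $\mu$ there are families $b$ and $\Theta=\Theta^*$ such that $b-\Lambda\in\Pc_0^\kappa$, $\Theta-\Lambda^{-1}\in\Pc_0^{\kappa-2}$, and
\[
R\equiv A-b^2+i\dot b\in\Pc_0^\mu,\qquad R_1\equiv\dot\Theta-i(\Theta b-b^*\Theta)\in\Pc_0^\mu .
\]
\end{stat}

The use of an approximate solution $b$ of a Riccati equation goes back to Junker \cite{Jun} and to G\'erard and Wrochna \cite{GW}. Here it has to be controlled uniformly as the potential blows up.

For a smooth complex solution $\phi$ in $\M_\pm$ and an integer $n\ge1$ define
\begin{gather*}
z_\phi(t)=2^{-1/2}\Lambda^{-1/2}(\dot\phi-i\Lambda\phi),\qquad
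I(t)=\|\phi\|_{1/2}^2+\|\dot\phi\|_{-1/2}^2=\|z_\phi\|^2+\|z_{\bar\phi}\|^2,\\
I_n(t)=\|\phi\|_{1-n}^2+\|\dot\phi\|_{-n}^2,\qquad w=\dot\phi-ib\phi,\qquad Q_\phi(t)=\tfrac12\langle w,\Theta w\rangle .
\end{gather*}
The number $\|z_\phi(t)\|^2$ is the value of $\|O_\phi\|^2$ in the ground state of $A(t)$, and $Q_\phi$ is its adiabatic correction. Taking $j=p-1$ in the definition of $\Pc_0$ we get
\begin{equation}\label{eq:Qz}
\bigl|Q_\phi(t)-\|z_\phi(t)\|^2\bigr|\le C|t|^{p-1}I(t).
\end{equation}

Let $t'$ lie between $0$ and $t$. By the field equation, only the terms in which $A$ is differentiated survive in $\dot I_n$. Hence $|\dot I_n|\le C_nI_n/|t|$ by part (ii) of the lemma, and
\[
I_n(t')\le(t/t')^{C_n}I_n(t).
\]
The exponent $C_n$ does not depend on $\mu$. Next, $\dot w=-ibw-R\phi$, so that
\[
\dot Q_\phi=\tfrac12\langle w,R_1w\rangle-\operatorname{Re}\langle w,\Theta R\phi\rangle .
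\]
If $\mu\le-2n-C_n\kappa$, the right-hand side is at most $C|t|^{C_n}I_n(t)$ in modulus. This factor cancels the growth of $I_n$, and integration gives
\begin{equation}\label{eq:QQ}
|Q_\phi(t)-Q_\phi(t')|\le C|t|\,I_n(t).
\end{equation}

Take $n=1$ and put $\eta=\min(1,p-1)$. Since $I_1\le CI$, formulas \eqref{eq:Qz} and \eqref{eq:QQ} yield
\[
\bigl|\|z_\phi(t)\|^2-\|z_\phi(t')\|^2\bigr|\le C|t|^\eta\,[I(t)+I(t')].
\]
Adding the same inequality for $\bar\phi$ shows that $I(t')\asymp I(t)$ once $T$ is small enough. Therefore the limit
\begin{equation}\label{eq:q}
q_\pm(\phi)=\lim_{t\to\pm0}\|z_\phi(t)\|^2
\end{equation}
exists, and
\begin{equation}\label{eq:qz}
\bigl|q_\pm(\phi)-\|z_\phi(t)\|^2\bigr|\le C|t|^\eta I(t).
\end{equation}
By \eqref{eq:Qz}, $Q_\phi$ has the same limit. So for every $n$, and all sufficiently negative $\mu$,
\begin{equation}\label{eq:qQ}
|q_\pm(\phi)-Q_\phi(t)|\le C I_n(t).
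\end{equation}

\subsection{The choice of the Hilbert space}\label{sub:hilb}
Let $\Hi_\pm$ be the completion of the space of smooth complex solutions in $\M_\pm$, modulo null vectors, with respect to the quadratic form $q_\pm$. Write $[\phi]_\pm$ for the class of $\phi$. For real solutions $\phi$, $\psi$ and every $t$,
\begin{equation}\label{eq:sympl}
2\operatorname{Im}\langle z_\phi,z_\psi\rangle=\int(\phi\dot\psi-\dot\phi\psi)\,\rmd x .
\end{equation}
Hence $W_\pm(\bar F,G)=\langle[\phi_F]_\pm,[\phi_G]_\pm\rangle$ is a positive bisolution on $\M_\pm$ that obeys \eqref{eq:ccr}. It is a distribution, because $q_\pm\le CI(\pm T)$.

We claim that $W_+$ and $W_-$ agree on $\M_0$. Let $\mathcal D$ consist of the smooth functions with compact support in $(-\ell_L,0)\cup(0,\ell_R)$, and let $A_0=-\partial_x^2+V(0,\cdot)$ on $\mathcal D$. Near each endpoint $V(0,x)\ge\frac34d^{-2}$. So the limit point case holds and $A_0$ is essentially self-adjoint \cite[Theorems X.7, X.10]{RS}. For $f\in\mathcal D$ and small $|t|$ we have $A(t)f=A_0f$. Convergence on a common core implies strong resolvent convergence, which implies strong convergence of bounded continuous functions of the operators \cite[Theorems VIII.25, VIII.20]{RS}. Thus $\Lambda^{-1/2}$ and $\Lambda^{-3/2}$ tend strongly to $A_0^{-1/4}$ and $A_0^{-3/4}$, \emph{from both sides} of $t=0$.

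If $F\in C_0^\infty(\M_0)$, the data of $\phi=\phi_F$ near $t=0$ lie in $\mathcal D$ and are smooth in $t$. Writing $\Lambda^{1/2}\phi=\Lambda^{-3/2}A\phi$ we find
\begin{equation}\label{eq:match}
\lim_{t\to\pm0}z_\phi(t)=2^{-1/2}\bigl(A_0^{-1/4}\dot\phi-iA_0^{1/4}\phi\bigr)\big|_{t=0}.
\end{equation}
This proves the claim. On $\M_0$ both $W_\pm$ are the ground state of $A_0$.

The classes of these solutions therefore span isometric closed subspaces of $\Hi_+$ and $\Hi_-$. We identify the two subspaces, call the result $\Hi_0$, and put
\begin{equation}\label{eq:glue}
\Hi_\pm=\Hi_0\oplus\Hi'_\pm,\qquad \Hi=\Hi_0\oplus\Hi'_+\oplus\Hi'_- .
\end{equation}
This is Janssen's minimal gluing \cite{Jan}. The maps $F\mapsto[\phi_F]_\pm$ agree on $\M_0$, so they define a single $\Hi$-valued distribution $K$ on $\M$, which solves \eqref{eq:wave}. Our state is the vacuum of the Fock space over $\Hi$:
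\[
W(\bar F,G)=\langle KF,KG\rangle .
\]

\subsection{The vacuum SET}\label{sub:set}
We treat the trunk side, the other being the same. Let $\Phi_tf\in\Hi$ be the vector obtained by applying $\int f(x)\hat\phi(t,x)\,\rmd x$ to the vacuum. It is the class of the solution with the data $(0,-f)$ at time $t$, while $\dot\Phi_tf$ corresponds to the data $(f,0)$. From $q_+\le CI(t)$ and $\ddot\Phi_t=-\Phi_tA$ we get
\begin{equation}\label{eq:Phi}
\|(\partial_t^j\Phi_t)f\|\le C_j\|f\|_{j-1/2}.
\end{equation}
Define $S_t=\dot\Phi_t-i\Phi_tb$. The vector $S_tf$ corresponds to the data $(f,ibf)$, for which $w=0$. So \eqref{eq:qQ}, with $n+2$ in place of $n$, gives $\|S_tf\|\le C\|f\|_{-n-1}$. Also $\dot S_t=-iS_tb-\Phi_tR$, so each time derivative raises the index on the right by at most one. Consequently, for any given $n$ we can choose $\mu$ so that
\begin{equation}\label{eq:S}
\|(\partial_t^jS_t)f\|\le C\|f\|_{-1/2},\qquad 0\le j\le n .
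\end{equation}

\emph{Rescaling.} Fix a point $o=(t_0,x_0)\in\M$ with $0\le t_0\le T/2$, and introduce the coordinates
\[
y=M\,(t-t_0,\,x-x_0),\qquad M=M_0\,r(o)^{-p}.
\]
The constant $M_0$ is chosen so large that $M\ge1$ and $20/M\le\min(r(o),T)$ for all such $o$. Then the diamond $|y^0|+|y^1|<10$ lies in $\M_+$. In it $\varrho\asymp M$, and the field equation reads $(\Box_y+M^{-2}V)\phi=0$, where $M^{-2}V$ is bounded together with all its $y$-derivatives. Here and below the bounds do not depend on $o$. We form $H$ by \eqref{eq:H} in the coordinates $y$, and shall show that $W-H$ is bounded with all derivatives near $y=y'=0$.

Fix a real smooth cutoff $\chi(y)$, supported in $\frac12<y^0<3$, $|y^1|<4$ and equal to $1$ at $1\le y^0\le2$, $|y^1|\le3$. Put
\[
F_k=M^2\chi(y)\,e^{i(k_0y^0+k_1y^1)},\qquad \Gamma=\{k:\ k_0<-|k_1|/2\}.
\]
By \eqref{eq:Phi} and part (i) of the lemma,
\begin{equation}\label{eq:apriori}
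\|KF_k\|\le CM^{-1/2}\int\|F_k(t,\cdot)\|\,\rmd t\le C\sup|\chi| .
\end{equation}

\emph{Decay outside $\Gamma$.} We prove that
\begin{equation}\label{eq:decay}
\|KF_k\|=O(|k|^{-\infty}),\qquad k\notin\Gamma .
\end{equation}
First let $|k_1|\ge2|k_0|$. Subtract from $F_k$ the function $(\Box_y+M^{-2}V)F_k/(k_1^2-k_0^2)$, which $K$ annihilates. The effect is to replace $\chi$ by a function that is $O(1/|k|)$ with all derivatives. Iterating and using \eqref{eq:apriori} gives \eqref{eq:decay} in this case.

It remains to consider $k_0\ge1$, $|k_1|\le2k_0$. Put $\nu=Mk_0$ and $\delta=k_0^{\kappa-1}$, and note that $\nu\delta\ge\max(M,\nu^\kappa)$. Up to a phase, $F_k=e^{i\nu t}h$ with $h=M^2\chi e^{ik_1y^1}$. Say that a function $h$ has \emph{size} $a$ if
\[
\|\partial_t^jh\|_s\le C_{j,s}\,a\,\nu^{s+1/2}(\nu\delta)^j\qquad\text{for all } j\ge0,\ s\ge-\tfrac12 .
\]
Our $h$ has size $M$. For $s=-\frac12$ and integer $s\ge0$ this follows from part (i) of the lemma, and for the other $s$ by interpolation. By parts (ii) and (iii), the operator $(\nu+\Lambda)^{-1}$ divides the size by $\nu$, while $\partial_t$ and $b-\Lambda$ multiply it by at most $\nu\delta$. Hence
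\[
L=(i\partial_t-b+\Lambda)(\nu+\Lambda)^{-1}
\]
multiplies the size by $\delta$.

Integrating the time derivative of $e^{i\nu t}\Phi_t(\nu+\Lambda)^{-1}h$ and using $\dot\Phi_t=S_t+i\Phi_tb$, we obtain the identity
\[
\int e^{i\nu t}\Phi_th\,\rmd t=\int e^{i\nu t}\Phi_tLh\,\rmd t+i\int e^{i\nu t}S_t(\nu+\Lambda)^{-1}h\,\rmd t .
\]
Apply it $n$ times. All the integrands are supported in a time interval of length at most $3/M$. The term with $\Phi_tL^nh$ is $O(\delta^n)$ by \eqref{eq:Phi}. Each term with $S_t$ is $O(\delta^n)$ by \eqref{eq:S}, after $n$ integrations by parts. Since $n$ is arbitrary and $\kappa<1$, this proves \eqref{eq:decay}.

\emph{The Hadamard property.} We now use the standard symmetry argument, cf.\ \cite{Rad}. Since $W(F_k,F_{k'})=\langle KF_{-k},KF_{k'}\rangle$, this quantity is $O(|k'|^{-\infty})$ when $k'\notin\Gamma$ and $O(|k|^{-\infty})$ when $-k\notin\Gamma$. The same holds for $H$. Indeed, the Fourier transforms of the logarithms in \eqref{eq:H} are supported where $k'=-k$ is null with $k'_0\le0$, and $U$ is bounded with all derivatives.

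The difference $D=W-H$ is symmetric, because both terms obey \eqref{eq:ccr}. Let $|k'|\ge|k|$. If $k'\notin\Gamma$, then $D(F_k,F_{k'})=O(|k'|^{-\infty})$. If $k'\in\Gamma$, then $-k'\notin\Gamma$, and the same bound holds for $D(F_{k'},F_k)=D(F_k,F_{k'})$. So $D$ is smooth, with uniform bounds, where $\chi(y)=\chi(y')=1$.

In each argument $D$ satisfies the field equation with a smooth and uniformly bounded source. Solving the Cauchy problem from $y^0=y'^0=\frac32$ we conclude that
\begin{equation}\label{eq:unif}
W-H\ \text{ is bounded with all $y$-derivatives near $y=y'=0$, uniformly in $o$.}
\end{equation}
Thus the state is Hadamard at $|t|\le T/2$. The Hadamard property propagates from a neighborhood of a Cauchy surface to its domain of dependence \cite{FSW}, so part (a) of Theorem~\ref{th:exist} is proved.

\emph{Boundedness.} Assume the hypotheses of part (b). The renormalized SET is the coincidence limit of the point-split classical expression applied to $W-H_\gm$, plus constant multiples of $m^2\gm$ and of the scalar curvature times $\gm$ \cite{DF}. The parametrix $H_\gm$ is \eqref{eq:H} with $\Delta u\,\Delta v$ replaced by $m^2\sigma$, where $\sigma$ is the squared geodesic interval of $\gm$.

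In the coordinates $y$ the conformal factor of $\gm$ is $\Omega/M$. It is bounded with all derivatives and bounded away from zero. The function $\sigma$ is smooth and vanishes at $\Delta u\,\Delta v=0$, so $m^2\sigma=e^\varsigma\Delta u\,\Delta v$ near $y=y'=0$, with $\varsigma$ uniformly smooth. Hence $H_\gm-H=-U\varsigma/4\pi$ is uniformly smooth too. By \eqref{eq:unif}, the $y$-components of the SET at $o$ are bounded. They differ from the frame components by the factor $\Omega^2/M^2\asymp1$.

This settles the region $|t|\le T/2$. The region $T/2\le|t|\le r_1$ is compact. At $|t|\ge r_1$ the metric is flat, and $W$ differs from the static vacuum by a smooth bisolution, since any two Hadamard states do \cite{Rad}. That bisolution is bounded with all derivatives, because its higher-order energies are conserved.

Finally, consider a causal geodesic of $\gm$ with affine parameter $\tau$, normalized to be the proper time if the geodesic is timelike. Put $\mathcal K=\Omega^2\rmd t/\rmd\tau$. Then $\rmd\mathcal K^2/\rmd t=\partial_t\Omega^2$ in the timelike case, and $\mathcal K$ is constant in the null case. A geodesic that stays away from the crotch is therefore complete and has bounded $\mathcal K$. One that runs into the crotch lies in $d\le|t|$. Along it $\Omega\asymp|t|^{-p}$ and $\mathcal K=O(|t|^{-p})$ as $t\to0$, so $\tau=\int\Omega^2\rmd t/\mathcal K$ diverges. In both cases the Lorentz factor $\mathcal K/\Omega$ of a timelike geodesic is bounded. This proves part (b).

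\subsection{The $S$-matrix}\label{sub:smat}
Real solutions are dense in $\Hi_\pm$. Indeed, for a complex solution $\phi$ and a given $t$ there is a real solution $\psi$ with $z_\psi(t)=z_\phi(t)$. Then $q_\pm(\phi-\psi)=O(|t|^\eta)$ by \eqref{eq:qz}. So $W_\pm$ are pure states. For real $\phi$ we have $\|z_\phi\|^2=I/2$, and \eqref{eq:qz} gives $q_\pm\asymp I(\pm T)$ for small $T$. As a real space, $\Hi_\pm$ thus consists of the real solutions with data in the Sobolev space $H^{1/2}\oplus H^{-1/2}$.

The space $\Hi_0$ is also the closure of its real solutions. This follows from \eqref{eq:match}, as $\mathcal D$ is a core of $A_0$. By \eqref{eq:sympl}, $\Hi'_\pm$ then consists of those real solutions in $\Hi_\pm$ that vanish in $\M_0$. At $0<|t|\le T$ such a solution is supported in the two triangles $d\le|t|$. Under the hypothesis of part (c), the reflection $t\to-t$ carries the two triangles in the trunk, with their potentials, onto the two in the legs. Hence $\Hi'_+$ and $\Hi'_-$ have the same dimension.

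We may therefore replace \eqref{eq:glue} by $\Hi=\Hi_+=\Hi_-$, identifying $\Hi'_+$ with $\Hi'_-$ by any unitary map. This does not change $W_\pm$, so section~\ref{sub:set} still applies. The fields of $\M_+$ and those of $\M_-$ now both act irreducibly in the Fock space over $\Hi$.

At $\pm t\ge r_1$ the state $W_\pm$ and the static vacuum define equivalent norms on real solutions. They differ by a smooth kernel on a compact surface, hence by a Hilbert--Schmidt operator. For pure quasi-free states these two conditions imply unitary equivalence \cite[section 4.4]{Wald}. Composing the two equivalences gives a unitary map from the in Fock space to the out Fock space, which proves part (c).

\begin{stat}{Remark}
We have not determined whether $\Hi'_\pm$ vanish. If they do, the $S$-matrix is fixed by the field equation up to a phase. If they do not, their identification is a choice of propagation law at the crotch.
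\end{stat}

\section{The lower bound on the energy}\label{sec:bound}
The idea is the one behind the firewall argument \cite{AMPS}. Finite energy in the trunk requires short-distance correlations across a light ray leaving the crotch. Finite energy in the legs forbids them, because the two sides of the ray come from different legs.

\emph{Proof of Theorem~\ref{th:bound}.} Let $\mathcal E=E(-T)+E(T)$ be finite and let $\epsilon\le T/3$.

A real function $f$ of zero mean on a circle splits as $f=f_++\bar f_+$, where $f_+$ contains the harmonics with $k>0$. At $t=\pm T$, the Cauchy--Schwarz inequality and \eqref{eq:comm} give
\begin{equation}\label{eq:norms}
\|J_t(f_+)\|\le\sqrt{\mathcal E}\,\|f\|,\qquad
\|J_t(f)\|\le2\sqrt{\mathcal E}\,\|f\|+\sqrt{\|f\|\,\|f'\|}.
\end{equation}

Choose a real smooth function $f_0$ of zero mean, supported in $[1,3]$ and equal to $e^{-1/(\xi-1)}$ for $\xi$ slightly above $1$. Choose a nonzero $h_0\ge0$ in $C_0^\infty(-2,-1)$. With an integer $n\ge1$ to be fixed later, put
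\begin{align*}
X&=J_{-T}(f),& f(x)&=f_0\bigl((x-T)/\epsilon\bigr)&&\text{in the right leg},\\
Y&=J_T(h),& h(x)&=h_0^{(n)}\bigl((x+T)/\epsilon\bigr)&&\text{in the trunk}.
\end{align*}
At $t=0$ the solutions belonging to $X$ and $Y$ are supported in $[\epsilon,2T+3\epsilon]$ and in $[-2T-2\epsilon,-\epsilon]$, respectively. So $X$ and $Y$ are observables of $\M_0$, and hence of both $\M_\pm$. Moreover, $Y$ belongs to the left component of $\M_-$ and commutes with all observables of the right leg.

We compute $\langle XY\rangle$ twice, splitting first $f$ and then $h$:
\begin{align*}
\langle XY\rangle&=\langle YJ_{-T}(f_+)\rangle+\langle J_{-T}(f_+)^*Y\rangle,\\
\langle XY\rangle&=\langle XJ_T(h_+)\rangle+\langle J_T(h_+)^*X\rangle+[X,J_T(\bar h_+)] .
\end{align*}
The first line uses \eqref{eq:ccr} only in $\M_-$, and the second only in $\M_+$. Now $\|f\|,\|h\|=O(\epsilon^{1/2})$ and $\|f'\|,\|h'\|=O(\epsilon^{-1/2})$. Comparing the two lines and using \eqref{eq:norms}, we get
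\begin{equation}\label{eq:key}
\bigl|[X,J_T(\bar h_+)]\bigr|\le C\bigl(\sqrt{\epsilon\mathcal E}+\epsilon\mathcal E\bigr).
\end{equation}
It remains to bound the left-hand side, which is a classical quantity, from below.

Let $\phi$ be the solution belonging to $X$, continued through $\M_0$ into the trunk. At $|t|\le T$ it is supported in $v\ge\epsilon$, $-T\le x\le4T$. In this region $r^2=(u^2+v^2)/2$ and $r>\epsilon/2$. Along a segment $v=const$ in it we therefore have
\[
\frac14\int|V|\,\rmd u\le\frac av,\qquad a=\frac{\pi\gamma}2 .
\]
The solution satisfies
\[
\phi=f_0(v/\epsilon)-\frac14\iint V\phi\,\rmd u'\rmd v' ,
\]
where the integral is over the part of the backward light cone lying at $t\ge-T$. Put $\xi=v/\epsilon$ and $f_*(\xi)=\max_{[1,\xi]}|f_0|$. Gronwall's inequality in $\xi$ gives $|\phi|\le\xi^af_*(\xi)$. Differentiating the integral equation, we find that $\psi(\xi)=\epsilon\,\partial_v\phi|_{t=T}$ obeys
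\[
|\psi(\xi)-f_0'(\xi)|\le a\,\xi^{a-1}f_*(\xi).
\]
Just above $\xi=1$ we have $f_*=f_0=(\xi-1)^2f_0'$. So there is $s>0$, independent of $\epsilon$, such that
\begin{equation}\label{eq:psi}
\psi\ge f_0'/2>0\ \text{ on }(1,1+2s],\qquad |\psi|\le C\xi^a\ \text{ everywhere}.
\end{equation}
Also $\psi$ vanishes outside $1\le\xi\le5T/\epsilon$.

On the support of $\psi$, which is disjoint from that of $h$,
\[
h_+(x)=\frac i{2\ell}\int\cot\frac{\pi(x-x')}\ell\,h(x')\,\rmd x'
=\frac i{2\pi}(-1)^nn!\,G_n(\xi)+O(\epsilon^{n+1}),
\]
where
\[
G_n(\xi)=\int\frac{h_0(\zeta)\,\rmd\zeta}{(\xi-\zeta)^{n+1}} .
\]
Here we separated the pole of the cotangent and integrated by parts $n$ times. By \eqref{eq:comm} and \eqref{eq:psi},
\begin{equation}\label{eq:lower}
\bigl|[X,J_T(\bar h_+)]\bigr|=\frac{n!}\pi\Bigl|\int\psi\,G_n\,\rmd\xi\Bigr|+O(\epsilon^{n-a}).
\end{equation}
The function $G_n$ is positive and decreasing, and
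\[
\frac{G_n(\xi)}{G_n(1+s)}\le\Bigl(\frac{3+s}{2+\xi}\Bigr)^{n+1}\qquad\text{at }\xi\ge1+s .
\]
Hence \eqref{eq:psi} gives
\[
\frac1{G_n(1+s)}\int\psi\,G_n\,\rmd\xi\ \ge\ \frac12f_0(1+s)-C\int_{1+2s}^\infty\xi^a\Bigl(\frac{3+s}{2+\xi}\Bigr)^{n+1}\rmd\xi .
\]
The last integral tends to zero as $n\to\infty$. Fix $n>a+1$ for which the right-hand side is positive. Then \eqref{eq:lower} exceeds a positive constant for all small $\epsilon$, and \eqref{eq:key} implies $\epsilon\mathcal E\ge c>0$.

If $V=O(r^{-2})$, the hypothesis holds with one $\gamma$ for all $\epsilon$, so $\mathcal E=\infty$. The statement about Hadamard states follows from the next remark. \hfill$\square$

\begin{stat}{Remark}\label{rem:fin}
In a Hadamard state $E(t)$ is finite. By a partition of unity it suffices to bound $\sum_{k>0}\|J_t(\chi e_k)\|^2$ for a real cutoff $\chi(x)$ of small support. Let $H_0$ be \eqref{eq:H} with $U=1$. Its contribution to the terms of the sum decreases rapidly as $k\to+\infty$. Since $U-1$ is divisible by $\Delta u\,\Delta v$, and $\Delta u=-\Delta v$ on the surface $t=const$, the kernel $\partial_v\partial_{v'}(W-H_0)$ is bounded on that surface. It is symmetric by \eqref{eq:comm}. So its contribution is even in $k$ and has bounded Fej\'er means. The terms of the sum are nonnegative, and therefore the sum converges.
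\end{stat}

\begin{stat}{Example}\label{ex:kras}
In the vacuum of \cite{Kras} the divergence can be seen directly, without assuming \eqref{eq:ccr}. One family of its left-moving modes is $U_j(x+t)$, $j=1,2,\ldots$, where
\[
U_j(x)=(4\pi j)^{-1/2}e^{-ij\pi(1+2x/\ell_L)}\qquad\text{on }[-\ell_L,0]
\]
and $U_j$ is constant on the rest of the trunk circle. Integrating by parts, we find that at $t>0$ this mode enters $J_t(f)$ with the coefficient
\[
2\int_{-\ell_L}^0f(x-t)\,U_j'(x)\,\rmd x=\frac{(-1)^j}{\sqrt{\pi j}}\,\bigl[f(-t)-f(-\ell_L-t)\bigr]+O(j^{-3/2}).
\]
The squared moduli of these coefficients have an infinite sum whenever $f$ takes different values on the two left-moving rays that leave the crotch. The lowest harmonic of the trunk is such a function. So already the first term of \eqref{eq:E} is infinite, even when $\ell_L=\ell_R$. The values of the SET found in \cite{Kras} refer to points off the rays and do not register this energy.
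\end{stat}

\appendix
\section{The operator estimates}
Here we prove Lemma~\ref{lem}. At $t\ne0$, $A(t)$ is a smooth family of positive elliptic operators on a compact manifold. All the families below are therefore smooth in $t$ as maps of smooth functions, and only the uniformity of the estimates is at issue. By Definition~\ref{def:bar}, at $|t|\le T$,
\begin{equation}\label{eq:Vest}
\varrho\asymp r^{-p},\qquad|\partial^\alpha V|\le C_\alpha\varrho^{2+\kappa|\alpha|}.
\end{equation}

\emph{Proof of (i).} Write $|f|_n=\sum_{i+j\le n}\|\varrho^i\partial_x^jf\|$. For small $T$, the potential exceeds a positive constant on an arc of fixed length in each circle. The Poincar\'e inequality then gives $\langle f,Af\rangle\asymp|f|_1^2$. This proves $A\ge c$ and the equivalence of the norms for $n=0,1$. The bound $\|f\|_n\le C|f|_n$ follows by induction from $|Af|_n\le C|f|_{n+2}$.

For the converse let $n\ge1$ and let $B$ run over the operators $\varrho^i\partial_x^j$ with $i+j=n$. Then
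\[
|f|_{n+1}^2\le C\sum_B\langle Bf,ABf\rangle
=C\sum_B\bigl(\langle Bf,BAf\rangle+\langle Bf,[A,B]f\rangle\bigr).
\]
In the first term move one factor $\varrho$ or $\partial_x$ to the left. This bounds it by $C|f|_{n+1}|Af|_{n-1}$. For the second term, \eqref{eq:Vest} gives $\|\varrho^{-\kappa}[A,B]f\|\le C|f|_{n+1}$. Since $\kappa<1$, we also have $\|\varrho^\kappa Bf\|\le\varepsilon|f|_{n+1}+C_\varepsilon|f|_n$ for every $\varepsilon>0$. Hence
\[
|f|_{n+1}\le C\bigl(|Af|_{n-1}+|f|_n\bigr),
\]
and induction gives $|f|_n\le C\|f\|_n$.

Next we show that, for real $\mu\ge0$,
\begin{equation}\label{eq:mult}
\text{if $|\partial_x^jh|\le C_j\varrho^{\mu+j}$ for all $j$, then multiplication by $h$ has order $\mu$.}
\end{equation}
For integer $\mu$ and integer $s\ge0$, the bound $\|hf\|_s\le C\|f\|_{s+\mu}$ follows from the equivalence of the norms. This applies to $h=\varrho^\zeta$ when $\operatorname{Re}\zeta$ is a nonnegative integer, with constants polynomial in $\operatorname{Im}\zeta$. Stein's interpolation theorem for $\Lambda^s\varrho^\zeta\Lambda^{-s-\zeta}$ extends the bound to $h=\varrho^\mu$ with real $\mu$. The general case follows from $h=(h\varrho^{-\mu})\varrho^\mu$. Taking adjoints and interpolating extends it to all real $s$. The case $h=\varrho^{1/2}$ gives the last inequality in (i).

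\emph{Proof of (ii).} On the support of $\partial_tV$ we have $|t|\asymp r\asymp\varrho^{-\kappa}$, by the third condition of Definition~\ref{def:bar}. So for $k\ge1$ and real $j\ge-1$,
\[
|\partial_x^l\partial_t^kV|\le C|t|^j\varrho^{2+(k+j)\kappa+l}.
\]
By \eqref{eq:mult}, $\dot A\in\Pc_0^{2+\kappa}$ and $t\dot A$ has order $2$. In particular $A\in\Pc^2$.

The equation $\Lambda Z+Z\Lambda=Z_1$ has the unique solution
\[
Z=\mathcal LZ_1\equiv\int_0^\infty e^{-\tau\Lambda}Z_1e^{-\tau\Lambda}\,\rmd\tau ,
\]
as one sees in an eigenbasis of $\Lambda$. If $Z_1$ has order $\mu$, then $Z$ has order $\mu-1$. Indeed,
\[
\Lambda^sZ\Lambda^{1-s-\mu}=\int_0^\infty\Lambda^{1/2}e^{-\tau\Lambda}\,\bigl[\Lambda^{s-1/2}Z_1\Lambda^{1/2-s-\mu}\bigr]\,\Lambda^{1/2}e^{-\tau\Lambda}\,\rmd\tau ,
\]
the operator in brackets is bounded, and $\int_0^\infty\|\Lambda^{1/2}e^{-\tau\Lambda}f\|^2\rmd\tau=\frac12\|f\|^2$.

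Differentiating $\Lambda^2=A$ we obtain, for $k\ge1$,
\[
\Lambda^{(k)}=\mathcal L\Bigl[A^{(k)}-\sum_{0<l<k}\binom kl\Lambda^{(l)}\Lambda^{(k-l)}\Bigr].
\]
By induction $\dot\Lambda\in\Pc_0^{1+\kappa}$, and so $\Lambda\in\Pc^1$. Differentiating $\Lambda Z+Z\Lambda=Z_1$ in the same way shows that
\begin{equation}\label{eq:Syl}
\mathcal L\,\Pc_0^\mu\subset\Pc_0^{\mu-1}.
\end{equation}
For $\nu\ge0$ and $k\ge1$, the $k$th derivative of $(\nu+\Lambda)^{-1}$ is a sum of products of $(\nu+\Lambda)^{-1}$ with factors $\Lambda^{(l)}(\nu+\Lambda)^{-1}$, the numbers $l$ adding up to $k$. Each such factor has order $l\kappa$ uniformly in $\nu$. This gives the remaining statements of (ii).

\emph{Proof of (iii).} Start with $b_0=\Lambda$ and define
\[
R^{[N]}=A-b_N^2+i\dot b_N,\qquad Z_N=\mathcal LR^{[N]},\qquad b_{N+1}=b_N+Z_N .
\]
Then $R^{[0]}=i\dot\Lambda$ and
\[
R^{[N+1]}=i\dot Z_N-(b_N-\Lambda)Z_N-Z_N(b_N-\Lambda)-Z_N^2 .
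\]
By \eqref{eq:Syl} and induction,
\[
b_N-\Lambda\in\Pc_0^\kappa,\qquad R^{[N]}\in\Pc_0^{1+\kappa-N(1-\kappa)} .
\]
Put $b=b_N$, $\beta=(b+b^*)/2$ and
\[
\Theta=\sum_{l=0}^N\bigl[-\Lambda^{-1}(\beta-\Lambda)\bigr]^l\Lambda^{-1}.
\]
Then $\Theta=\Theta^*$ and $\Theta-\Lambda^{-1}\in\Pc_0^{\kappa-2}$.

Write $\simeq$ for equality modulo a class $\Pc_0^{\mu(N)}$ with $\mu(N)\to-\infty$ as $N\to\infty$. We have $\Theta\beta\simeq\beta\Theta\simeq1$, and therefore $\dot\Theta\simeq-\Theta\dot\beta\Theta$. Subtracting from $i\dot b\simeq b^2-A$ its adjoint gives
\[
2i\dot\beta\simeq b^2-b^{*2}=2(b\beta-\beta b^*).
\]
Hence $\dot\Theta\simeq i\Theta(b\beta-\beta b^*)\Theta\simeq i(\Theta b-b^*\Theta)$. So $R\simeq0$ and $R_1\simeq0$, and it suffices to take $N$ large. \hfill$\square$

\end{document}
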